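# A short proof of Koszul duality for gradable quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the two-parameter family of Koszul dualities of Bouhada, Huang and Liu. The adjunction between the Koszul functors shows that the Koszul complex is a retract of any linear resolution of a simple module. A finite filtration then shows that the counit is a quasi-isomorphism. The rest is formal, because the left adjoint detects quasi-isomorphisms.

## 1. The theorem and its history

### Setting

Let $k$ be a field, $\otimes=\otimes_k$ and $D=\operatorname{Hom}_k(-,k)$. Let $Q$ be a locally finite gradable quiver. Thus each vertex $x$ has a *level* $|x|\in\mathbb Z$, and every arrow raises the level by one. Paths are composed from right to left.

Let $A=kQ/R$ with $R$ a quadratic ideal. Modules are arbitrary unitary left modules, so $M=\bigoplus_xM(x)$ with $M(x)=e_xM$. We use the same notation for complexes.

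The quadratic dual $B=A^!$ has an arrow $\alpha^!:x\to w$ for each arrow $\alpha:w\to x$ of $Q$. Its relations are
$$\sum_{\alpha\beta}\lambda(\alpha\beta)\,\beta^!\alpha^!=0. \tag{1}$$
The sum runs over the paths of length two between two fixed vertices, and $\lambda$ is any linear form on their span that vanishes on the elements of $R$.

The algebra $A$ is *Koszul* if each simple module $S_a$ has a *linear* projective resolution, meaning one whose term of degree $-n$ is a direct sum of modules $Ae_x$ with $|x|=|a|+n$. In [BHL] one asks for a minimal resolution whose differentials are matrices of linear combinations of arrows. Such a resolution starts with $Ae_a$ and sends no summand to zero, so by induction on $n$ it has the form just described.

Fix real numbers $p\ge1$ and $q\ge0$. The category $C^\downarrow_{p,q}(B)$ consists of the complexes $N$ of $B$-modules for which there is a constant $c$ such that
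$$N^i(x)\ne0\ \Longrightarrow\ -q|x|-c\le i\le p|x|+c. \tag{$\downarrow$}$$
The category $C^\uparrow_{q+1,p-1}(A)$ consists of the complexes $M$ of $A$-modules for which there is a constant $c$ such that
$$M^i(x)\ne0\ \Longrightarrow\ -(q+1)|x|-c\le i\le(p-1)|x|+c. \tag{$\uparrow$}$$
This is [BHL, Definition 5.2], where $x$ has degree $|x|$ in $Q$ and degree $-|x|$ in the opposite quiver. The categories $D^\downarrow_{p,q}(B)$ and $D^\uparrow_{q+1,p-1}(A)$ are obtained by passing to homotopy classes and inverting quasi-isomorphisms. The Koszul functors $F$ and $G$ are recalled in Section 2.

**Theorem** ([BHL, Theorem 5.7]). *If $A$ is Koszul, then for all $p\ge1$ and $q\ge0$ the Koszul functors induce mutually quasi-inverse triangle equivalences*
$$F:\ D^\downarrow_{p,q}(B)\ \rightleftarrows\ D^\uparrow_{q+1,p-1}(A)\ :G.$$

### Earlier proofs

For graded modules and $(p,q)=(1,0)$, the theorem is due to Beilinson, Ginzburg and Soergel [BGS, Theorem 2.12.1]. They first develop the theory of the Koszul complex and then use spectral sequences. Mazorchuk, Ovsienko and Stroppel [MOS, Theorem 30] extended it to positively graded categories through a study of linear complexes.

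Fløystad [Fl] presented the functors as a tensor–Hom adjunction, and used a generalized Koszul complex to show that the unit and counit are quasi-isomorphisms. The approach of Lefèvre-Hasegawa, Keller and Positselski through twisting cochains is much more general; see [P2] for a survey, and [P1, Appendix A] for the version with a one-sided bound on an internal grading. There the acyclicity of the twisting cochain is a hypothesis, which must be checked separately for a Koszul algebra.

The two-parameter family appears in [BHL], and for graded modules over arbitrary locally finite quivers in [BHLL]. These proofs replace spectral sequences by an acyclic assembly lemma and a calculus of double complexes.

### What is new

The contribution is the proof, not the statement. It makes two simplifications.

1. **Exactness of the Koszul complex comes from the adjunction.** The adjunction is needed anyway. It exhibits the Koszul complex as a retract of the resolution supplied by the definition of a Koszul algebra. No induction on syzygies, bar construction, or computation of Ext or Tor is required.
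2. **Only one half of the duality needs an argument.** We prove that $F$ detects quasi-isomorphisms and that the counit is one. The assertions about $G$ and the unit then follow formally. The proof does not use Koszulity of $A^!$ or $A^{\mathrm{op}}$, or any injective coresolution.

All filtrations used are finite, so no convergence argument is needed. The table compares the steps with those of [BHL].

| Step | In [BHL] | Here |
|---|---|---|
| The Koszul complex is exact | 4.1–4.7 | a retract (Lemma 3) |
| $A^!$ and $A^{\mathrm{op}}$ are Koszul | 4.8–4.11 | not needed |
| $F$ preserves quasi-isomorphisms | 2.3, 5.3 | a finite filtration (Lemma 2) |
| The counit is a quasi-isomorphism | Section 2, 5.5, 5.7 | a finite filtration (Lemma 4) |
| $G$ preserves quasi-isomorphisms | 2.3, 5.3 | formal |
| The unit is a quasi-isomorphism | Section 2, 5.6, 5.7 | formal |

Several ingredients are known, and we reprove them. The adjunction is classical [BGS, Fl]. The correspondence between linear complexes and modules over the quadratic dual is in [MS, MOS]. The closest precursor of Lemma 3 that I know is the description in [MOS] of injective linear complexes as linear parts of minimal resolutions. Lemma 2 is a form of Nakayama's lemma, and the last step is a standard fact about conservative adjoints.

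Beyond basic properties of complexes and localization, we use only the five lemma and the comparison theorem [W, 2.2.6–2.2.7]:

> If $\pi:P\to M$ is a resolution of a module and $P'$ is a complex of projectives in nonpositive degrees, then every chain map $P'\to M$ factors through $\pi$.

## 2. The functors

The space $e_yAe_x$ is finite-dimensional, and so is $e_xBe_y$. Both vanish unless $Q$ has a path from $x$ to $y$. In particular, they vanish if $|x|\ge|y|$ and $x\ne y$. We have $e_xAe_x=ke_x$, and if $|w|=|x|-1$, the arrows $w\to x$ form a basis of $e_xAe_w$.

Let $v_{\alpha\beta}$ be vectors in a space $W$, indexed by the paths of length two from $z$ to $x$. The forms $\lambda$ in (1) are exactly the linear forms on $e_xAe_z$. Hence
$$\sum\alpha\beta\otimes v_{\alpha\beta}=0\ \text{ in }e_xAe_z\otimes W
\quad\Longleftrightarrow\quad
\sum\lambda(\alpha\beta)\,v_{\alpha\beta}=0\ \text{ for all }\lambda. \tag{2}$$
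In particular, $\sum\alpha\beta\otimes\beta^!\alpha^!=0$ in $A\otimes B$.

Let $\mathcal C(A)$ and $\mathcal C(B)$ be the categories of complexes that vanish at all vertices of sufficiently low level. No bound on cohomological degrees is imposed.

For $N\in\mathcal C(B)$, put
$$(FN)^n=\bigoplus_xAe_x\otimes N^{n+|x|}(x).$$
For $u\in Ae_x$ and $v\in N^i(x)$, the differential is
$$d(u\otimes v)=u\otimes dv+(-1)^i\sum_{\alpha:w\to x}u\alpha\otimes\alpha^!v. \tag{3}$$

For $M\in\mathcal C(A)$, put
$$(GM)^n(y)=\bigoplus_x\operatorname{Hom}_k\bigl(e_xBe_y,\ M^{n-|x|}(x)\bigr).$$
This sum is finite, because only finitely many vertices above a given level have a path to $y$. We regard an element $\varphi$ of it as a linear map on $Be_y$. The action of $B$ is $(b'\varphi)(b)=\varphi(bb')$. For $b\in e_xBe_y$, the differential is
$$(d\varphi)(b)=d(\varphi(b))-(-1)^{n+|x|}\sum_{\alpha:w\to x}\alpha\,\varphi(\alpha^!b). \tag{4}$$
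Under the identification $\operatorname{Hom}_k(e_xBe_y,-)=D(e_xBe_y)\otimes-$, these are the functors $F^C$ and $G^C$ of [BHL], including the signs.

In each of (3) and (4), the two summands anticommute, and the second squares to zero because $\sum\alpha\beta\otimes\beta^!\alpha^!=0$. So $FN$ and $GM$ are complexes. The formulas also give the following properties.

* If a complex vanishes below level $j$, so does its image under $F$ or $G$. We therefore have functors $F:\mathcal C(B)\rightleftarrows\mathcal C(A):G$.
* Both functors preserve short exact sequences, and direct sums of complexes vanishing below a common level.
* Both commute with shifts and mapping cones. Both preserve homotopies, since a module map of degree $-1$ anticommutes with the second summand of (3) or (4).

## 3. The proof

Put $\sigma_x=(-1)^{|x|(|x|+1)/2}$. Then $\sigma_w=(-1)^{|x|}\sigma_x$ for every arrow $w\to x$.

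**Lemma 1.** *The functor $F$ is left adjoint to $G$, with counit*
$$\varepsilon_M:FGM\to M,\qquad \varepsilon_M(u\otimes\varphi)=\sigma_x\,u\,\varphi(e_x)\qquad(u\in Ae_x,\ \varphi\in(GM)(x)).$$
*That is, $h\mapsto\varepsilon_M\circ Fh$ is a bijection from chain maps $N\to GM$ to chain maps $FN\to M$.*

*Proof.* First ignore the differentials. A degree-preserving $A$-linear map $f:FN\to M$ amounts to a family of $k$-linear maps $g:N^i(x)\to M^{i-|x|}(x)$. So does a degree-preserving $B$-linear map $h:N\to GM$. The correspondences are
$$f(u\otimes v)=\sigma_x\,u\,g(v),\qquad h(v)(b)=g(bv)\qquad(v\in N^i(x)).$$
For corresponding $f$ and $h$ we have $f=\varepsilon_M\circ Fh$. By (3) and (4), both $\sigma_x(df-fd)(e_x\otimes v)$ and $\bigl((dh-hd)(v)\bigr)(e_x)$ equal
$$d\,g(v)-g(dv)-(-1)^{i+|x|}\sum_{\alpha:w\to x}\alpha\,g(\alpha^!v).$$
These values determine the $A$-linear map $df-fd$ and the $B$-linear map $dh-hd$. Thus $f$ is a chain map if and only if $h$ is. ∎

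The unit $\eta_N:N\to GFN$ is given by $\eta_N(v)(b)=\sigma_x\,e_x\otimes bv$ for $b\in e_xB$. The formulas show that $\varepsilon$ and $\eta$ commute with shifts.

**Lemma 2.** *A morphism $h$ in $\mathcal C(B)$ is a quasi-isomorphism if and only if $Fh$ is.*

*Proof.* Since $F$ commutes with cones, it suffices to show that $N$ is acyclic if and only if $FN$ is. Fix a vertex $y$. In
$$(FN)(y)=\bigoplus_{|x|\le|y|}e_yAe_x\otimes N(x),$$
the summands with $|x|\le j$ form a subcomplex. These subcomplexes give a finite filtration. Up to a shift of degrees, its $j$-th quotient is $\bigoplus_{|x|=j}e_yAe_x\otimes N(x)$ with differential $1\otimes d$. The top quotient, for $j=|y|$, is $N(y)$.

If $N$ is acyclic, all the quotients are acyclic, and hence so is $(FN)(y)$. If $N$ is not acyclic, choose $y$ of least level such that $N(y)$ is not acyclic. Then the top quotient is the only one that is not acyclic, so $(FN)(y)$ is not acyclic. ∎

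From now on $A$ is Koszul. This hypothesis enters only through the next lemma.

**Lemma 3.** *Let $M$ be the simple module $S_a$ placed in degree $-|a|$. Then $\varepsilon_M$ is a quasi-isomorphism.*

*Proof.* Let $\pi:P\to M$ be a linear resolution, shifted in the same way as $M$. Then
$$P^{-j}=\bigoplus_{|x|=j}Ae_x\otimes V(x)$$
for some vector spaces $V(x)$, which vanish for $|x|<|a|$. For level reasons the differential has the form
$$d(e_x\otimes v)=\sum_{\alpha:w\to x}\alpha\otimes t_\alpha(v),$$
with unique linear maps $t_\alpha:V(x)\to V(w)$. By (2), the equation $d^2=0$ says that the $t_\alpha$ satisfy the relations (1). Thus $V$ is a $B$-module, and $P=FV$ with $V$ placed in degree $0$.

The complex $I=GM$ is also concentrated in degree $0$, with $I(x)=D(e_aBe_x)$. So $FI$, the *Koszul complex at $a$*, is a complex of projectives in degrees $\le-|a|$. Write $\varepsilon=\varepsilon_M$. The comparison theorem gives a chain map
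$$s:FI\to FV\qquad\text{with}\qquad\pi s=\varepsilon.$$
For level reasons again, $s(e_x\otimes\varphi)=e_x\otimes r(\varphi)$ for linear maps $r:I(x)\to V(x)$. Comparing coefficients of each arrow $\alpha$ in $ds=sd$ gives $\alpha^!r=r\alpha^!$. Hence $r$ is $B$-linear and $s=Fr$.

By Lemma 1, $\pi=\varepsilon\circ Fh$ for some $h:V\to I$. Then
$$\varepsilon\circ F(hr)=\pi s=\varepsilon,$$
so $hr=1_I$ by the uniqueness in Lemma 1. Thus $s$ is a split monomorphism of complexes.

Since $\pi$ is a quasi-isomorphism, the equation $\varepsilon=\pi s$ shows that $\varepsilon$ is injective on cohomology. The equation $\pi=\varepsilon\circ Fh$ shows that it is surjective on cohomology. ∎

**Lemma 4.** *The counit $\varepsilon_M$ is a quasi-isomorphism for every $M\in\mathcal C(A)$.*

*Proof.* Fix a vertex $y$, and call $M$ *good* if $\varepsilon_M(y):(FGM)(y)\to M(y)$ is a quasi-isomorphism. By Lemma 3, any direct sum of shifts of simple modules of one level is good. Since $FG$ is exact, an extension of good complexes is good, by the five lemma.

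Suppose that $L$ is supported in a single level. Then arrows act on $L$ as zero. The complexes $\ker d_L$ and $L/\ker d_L$ have zero differential, so they are direct sums of shifts of simple modules of that level. Hence $L$ is good.

For general $M$, consider the subcomplexes $M_{\ge j}=\bigoplus_{|x|\ge j}M(x)$. The complex $M_{\ge|y|+1}$ is good, because both it and its image under $FG$ vanish at $y$. Each quotient $M_{\ge j}/M_{\ge j+1}$ is good, and $M=M_{\ge j}$ for sufficiently small $j$. Hence $M$ is good. ∎

**Proposition 5.** *On $\mathcal C(B)$ and $\mathcal C(A)$, the functors $F$ and $G$ preserve quasi-isomorphisms, and $\eta$ and $\varepsilon$ are quasi-isomorphisms.*

*Consequently, let $\mathcal N\subseteq\mathcal C(B)$ and $\mathcal M\subseteq\mathcal C(A)$ be full additive subcategories, closed under shifts and cones, with $F\mathcal N\subseteq\mathcal M$ and $G\mathcal M\subseteq\mathcal N$. Then $F$ and $G$ induce mutually quasi-inverse triangle equivalences between their homotopy categories localized at the quasi-isomorphisms.*

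*Proof.* Lemmas 2 and 4 deal with $F$ and $\varepsilon$. If $f$ is a quasi-isomorphism, so is $FGf$, by Lemma 4 and the naturality of $\varepsilon$. Then so is $Gf$, by Lemma 2. Likewise, the identity $\varepsilon_{FN}\circ F\eta_N=1$ shows that $F\eta_N$ is a quasi-isomorphism, and hence so is $\eta_N$.

The functors preserve homotopies, shifts, cones and quasi-isomorphisms. They therefore induce triangle functors on the localizations, where $\eta$ and $\varepsilon$ become natural isomorphisms. ∎

**Proof of the Theorem.** Each of $(\downarrow)$ and $(\uparrow)$ forces $(p+q)|x|\ge-2c$ on the support of the complex. So $C^\downarrow_{p,q}(B)\subseteq\mathcal C(B)$ and $C^\uparrow_{q+1,p-1}(A)\subseteq\mathcal C(A)$. Both subcategories are closed under shifts and cones. Since $p\ge1$ and $q\ge0$, the interval allowed for $i$ in either condition can only grow as $|x|$ increases.

Suppose that $N$ satisfies $(\downarrow)$ and $(FN)^n(y)\ne0$. Then $N^{n+|x|}(x)\ne0$ for some $x$ with $|x|\le|y|$. Therefore
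$$-(q+1)|x|-c\le n\le(p-1)|x|+c,$$
and the same holds with $|y|$ in place of $|x|$. Thus $FN$ satisfies $(\uparrow)$.

Suppose that $M$ satisfies $(\uparrow)$ and $(GM)^n(y)\ne0$. Then $M^{n-|x|}(x)\ne0$ for some $x$ with $|x|\le|y|$. Therefore
$$-q|x|-c\le n\le p|x|+c,$$
and the same holds with $|y|$ in place of $|x|$. Thus $GM$ satisfies $(\downarrow)$. Proposition 5 now applies. ∎

## 4. The bounded and graded versions

Proposition 5 also gives the second duality theorem of [BHL].

**Corollary 6** ([BHL, Theorem 5.8]). *Let $A$ be Koszul, and assume one of the following:*

1. *all $Ae_x$ and all $e_xB$ are finite-dimensional;*
2. *all $e_xA$ and all $Be_x$ are finite-dimensional.*

*Then the bounded derived categories of finitely supported modules over $A$ and over $B$ are triangle equivalent. The same holds for finite-dimensional modules.*

*Proof.* In case 1, the formulas show that $F$ and $G$ preserve bounded complexes of finitely supported modules, and also bounded complexes of finite-dimensional modules. Apply Proposition 5.

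Case 2 is case 1 with $A$ and $B$ exchanged and the levels negated. Taking orthogonal complements twice gives $B^!=A$, so it remains to see that $B$ is Koszul. For a vertex $y$, put
$$L^{-n}=\bigoplus_{|x|=|y|-n}Be_x\otimes D(e_yAe_x),\qquad
d(b\otimes\psi)=\sum_{\alpha:x\to x'}b\alpha^!\otimes\psi(-\cdot\alpha).$$
For each vertex $a$, the pairing $\langle b\otimes\psi,\ u\otimes\varphi\rangle=\varphi(b)\psi(u)$ identifies $(L(a),d)$, up to a shift of degrees, with the dual of
$$(FI)(y)=\bigoplus_xe_yAe_x\otimes D(e_aBe_x),$$
where $FI$ is the Koszul complex at $a$. By Lemma 3, $L(a)$ is acyclic for $a\ne y$. Also $L(y)=k$, in degree $0$. So $L$ is a linear projective resolution of the simple $B$-module at $y$. ∎

By König's lemma, case 1 holds if no infinite path starts at a vertex of $Q$, and case 2 holds if none ends at a vertex. This recovers [BHL, Corollary 5.9].

**Graded modules.** Let $\Gamma$ be a Koszul algebra, graded by path length, on any locally finite quiver. Form the quiver with vertices $(x,j)$ of level $j\in\mathbb Z$, and with an arrow $(x,j)\to(x',j+1)$ for each arrow $x\to x'$. Lift the relations of $\Gamma$ to obtain an algebra $A$.

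Then $A$-modules are graded $\Gamma$-modules, via $M(x,j)=e_xM_j$. Likewise $A^!$-modules are graded $\Gamma^!$-modules, via $N(x,j)=e_xN_{-j}$. Linear resolutions correspond, so $A$ is Koszul. The Theorem therefore also gives the two-parameter family of equivalences for graded modules, which is the setting of [BHLL].
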